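# A complete solution of Levi's problem on potentials whose level sets are orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2003 Mark Levi asked which smooth potentials on the plane have the property that every point lies on an orbit contained in a level set. We give a necessary and sufficient condition. It holds for all $C^1$ potentials on arbitrary open subsets of the plane. We deduce a description of all possible critical sets, and a rigidity theorem that contains both rigidity theorems of Bolle, Mazzucchelli and Venturelli. We also prove rigidity results in higher dimensions.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and $U\in C^1(\Omega)$. A *level orbit* is a solution $q:\mathbb R\to\Omega$ of $\ddot q=-\nabla U(q)$ along which $U$ is constant. By conservation of energy it has constant speed. For the same reason, when $\Omega=\mathbb R^n$, any maximal solution on which $U$ is constant is defined for all time.

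We call $U$ a *Levi potential* if every point of $\Omega$ lies on a level orbit. We write $\operatorname{reg}(U)=\{\nabla U\ne0\}$. Levi's problem is to characterize the smooth Levi potentials on $\mathbb R^2$.

### Previous results

To my knowledge, the best known results are those of Bolle, Mazzucchelli and Venturelli [BMV]. For $C^\infty$ Levi potentials on $\mathbb R^2$ they proved:

* **(A)** If the critical set is totally path-disconnected, the potential is radial.
* **(B)** If the potential is real analytic, it is radial.
* **(C)** Every non-empty compact convex set is the critical set of some Levi potential.

Their key observation is that the regular level curves are closed convex curves moving by the inverse curvature flow. They do not give a general characterization, and they leave higher dimensions open. Symmetry results are also known for a related problem, steady Euler flows whose pressure is constant along streamlines [PS]. There the orbits must form a divergence-free vector field, which is not assumed here.

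### New results

Put $u(\theta)=(\cos\theta,\sin\theta)$. Let $K\subset\mathbb R^2$ be a compact convex set with more than one point, and let $h_K(\theta)=\max_{x\in K}\langle x,u(\theta)\rangle$ have Fourier coefficients $c_m$. For $t>0$ let $K_t$ be the convex body with support function
$$\sum_{m\in\mathbb Z}c_m\,e^{(1-m^2)t}e^{im\theta}.$$
If $K$ is a point, let $K_t$ be the closed disc of radius $t$ about it. In both cases the curves $\partial K_t$ foliate $\mathbb R^2\setminus K$ (Section 2). Define $\tau_K=t$ on $\partial K_t$ and $\tau_K=0$ on $K$. A *flow annulus* with *core* $K$ is a set
$$A(K,T)=\{0<\tau_K<T\},\qquad 0<T\le\infty .$$

**Theorem 1 (classification).** *Let $\Omega\subset\mathbb R^2$ be open and $U\in C^1(\Omega)$. Then $U$ is a Levi potential if and only if every connected component of $\operatorname{reg}(U)$ is a flow annulus $A(K,T)$ on which $U=f\circ\tau_K$, for some $f\in C^1(0,T)$ with $f'>0$.*

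In particular the regular level curves are real analytic, although $U$ is only $C^1$. Since $\Omega$ is arbitrary, singular potentials such as Kepler's are covered.

**Theorem 2 (all critical sets).** *For a closed set $Z\subset\mathbb R^2$ the following are equivalent.*

1. *$Z=\mathbb R^2\setminus\operatorname{reg}(U)$ for a $C^1$ Levi potential $U$ on some open set.*
2. *$Z$ is the critical set of a $C^\infty$ Levi potential on $\mathbb R^2$.*
3. *Every component of $\mathbb R^2\setminus Z$ is a flow annulus.*

*Moreover, $Z$ determines the foliation of $\mathbb R^2\setminus Z$ by level curves.*

This contains (C) and gives its converse: a compact critical set with connected complement is convex. It also shows that the examples in (C) are unique up to relabelling the levels.

A *convex contour* is the boundary of a compact convex planar set with more than one point. Thus it is a closed convex curve or a non-degenerate segment.

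**Theorem 3 (rigidity).**

*(a) Let $U\in C^1(\Omega)$ be a Levi potential, with $\Omega\subset\mathbb R^2$. If $\mathbb R^2\setminus\operatorname{reg}(U)$ contains no convex contour, then it is a single point and $U$ is radial about that point.*

*(b) Let $U\in C^k(\mathbb R^2)$ be a Levi potential, $1\le k\le\infty$. Let $Z_k$ be the set where all derivatives of $U$ of positive order at most $k$ vanish. If $Z_k$ contains no convex contour, then $U$ is radial.*

Part (a) extends (A) to $C^1$ and singular potentials. Part (b) with $k=\infty$ implies both (A) and (B), and extends (B) to every quasi-analytic class. It also shows that $U$ is radial whenever $Z_k$ has zero one-dimensional Hausdorff measure. This condition is sharp, because the critical set of a non-radial Levi potential can be an arbitrarily short segment.

In higher dimensions one can keep Levi's definition, or ask for orbits in all directions. Call $U$ *totally Levi* if every line tangent to a level set at a regular point is tangent there to a level orbit. For $n=2$ the two notions coincide.

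**Theorem 4 (higher dimensions).**

*(a) A real analytic Levi potential on $\mathbb R^3$ with at least one non-degenerate critical point is radial. This is false in $\mathbb R^n$ for every $n\ge4$.*

*(b) Let $n\ge3$. A function $U\in C^\infty(\mathbb R^n)$ is totally Levi if and only if every component of $\operatorname{reg}(U)$ is a shell $\{r_1<|x-p|<r_2\}$, $0\le r_1<r_2\le\infty$, on which $U$ is an increasing function of $|x-p|$.*

The potential $x_1^2+x_2^2$ on $\mathbb R^3$ shows that the hypothesis on critical points in (a) cannot simply be dropped. By (b), statements (A) and (B) hold for totally Levi potentials in every dimension, while (C) fails for $n\ge3$.

### Method

The main step is Proposition 6, which says that regular level orbits are closed and move by the inverse curvature flow. For smooth potentials on $\mathbb R^2$ this is due to [BMV]. Their proof differentiates the Hamiltonian flow. For $C^1$ potentials there need not be such a flow, since Newton's equation can lose uniqueness.

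We argue differently. We first show that level orbits cannot branch. We then show that their support function is a viscosity solution of a linear heat equation, even where an orbit might meet the critical set. A barrier argument and the Harnack inequality finally force the orbits to close up.

## 2. Support functions

The facts in this section are standard; see [CT] and [BMV, §2.4]. Let $h(\theta,t)$ be a smooth solution of
$$h_t=h_{\theta\theta}+h \tag{1}$$
with $\rho:=h_t>0$. Then $e^{-t}h$ solves the heat equation, and $\rho$ also solves (1). The map $X=hu+h_\theta u'$ satisfies
$$X_\theta=\rho u',\qquad X_t=\rho u+\rho_\theta u'. \tag{2}$$
So $X$ is a local diffeomorphism. The curves $X(\cdot,t)$ have normal $u$, curvature $1/\rho$ and normal velocity $\rho$. This is the inverse curvature flow.

If $h$ is $2\pi$-periodic in $\theta$, these curves bound strictly nested convex bodies with support functions $h(\cdot,t)$. Their length $L=\int_0^{2\pi}\rho\,d\theta=\int_0^{2\pi}h\,d\theta$ satisfies $L'=L$.

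If $K$ is compact, convex and has more than one point, then $h_K+h_K''$ is a non-zero non-negative measure. The solution of (1) with initial value $h_K$ is real analytic for $t>0$, and $\rho>0$ because the heat kernel is positive. It tends uniformly to $h_K$ as $t\to0$ and to $+\infty$ as $t\to\infty$. This justifies the definition of $K_t$, and shows that $\tau_K$ is a real analytic submersion on $\mathbb R^2\setminus K$.

The components of the complement of $A(K,T)$ are $K$ and, if $T<\infty$, the set $\mathbb R^2\setminus\operatorname{int}K_T$. Hence a flow annulus determines $K$ and $T$.

The following lemma is a planar case of a theorem of Risa and Sinestrari [RS].

**Lemma 5.** *A $2\pi$-periodic solution of (1) with $h_t>0$, defined for all $t<b$, has the form $h=re^t+\langle p,u\rangle$. Thus its curves are concentric circles.*

*Proof.* The Fourier coefficients of $\rho$ are $a_me^{(1-m^2)t}$. Positivity gives $|a_m|e^{-m^2t}\le a_0$. Letting $t\to-\infty$ gives $a_m=0$ for $m\neq0$. So $h_t=h+h_{\theta\theta}=a_0e^t$, and the formula follows. ∎

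## 3. Regular level orbits are closed

Throughout this section $\Omega\subset\mathbb R^2$ is open and $U\in C^1(\Omega)$ is a Levi potential.

**Proposition 6.** *Let $p_0\in\operatorname{reg}(U)$. There are an open interval $I$ and a smooth $2\pi$-periodic solution $h$ of (1) on $\mathbb R\times I$, with $h_t>0$, such that $p_0$ is in the image of $X$ and $\nabla U(X(\theta,t))$ is always a positive multiple of $u(\theta)$.*

For $\lambda>0$, a *$\lambda$-curve* is a unit-speed $C^2$ curve in $\Omega$, defined on an open interval, that satisfies
$$\gamma''=-\lambda\nabla U(\gamma).$$
It is *complete* if the interval is $\mathbb R$. Since $\gamma''\perp\gamma'$, the function $U$ is constant on a $\lambda$-curve. Its unsigned curvature is $\lambda|\nabla U|$. A level orbit of speed $v>0$, parametrized by arclength, is a complete $v^{-2}$-curve. So every regular point lies on a complete $\lambda$-curve for some $\lambda$.

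### Step 1. The speed is continuous

*There is a continuous function $\Lambda:\operatorname{reg}(U)\to(0,\infty)$ such that every $\lambda$-curve through a regular point $p$ has $\lambda=\Lambda(p)$.*

Near $p$, in suitable Euclidean coordinates, the level sets $\{U=c\}$ are graphs $y=g(x,c)$, $|x|\le\delta$, with $g\in C^1$. A complete $\lambda$-curve that meets one of these graphs covers it. Hence each graph is $C^2$, and the ratio $\Lambda$ of its curvature to $|\nabla U|$ is a positive constant along it. Integrating over the graph shows that this constant is
$$\frac{|\arctan g_x(\delta,c)-\arctan g_x(-\delta,c)|}{\int|\nabla U|\,ds},$$
which is continuous in $c$.

### Step 2. There is no branching

*Two $\lambda$-curves with the same $\lambda$, and the same position and velocity at one time, coincide wherever both are defined.*

It suffices to prove this locally. Write the curves as graphs $y_1,y_2$ over $[-r,r]$ with $y_i(0)=y_i'(0)=0$. Take $r$ so small that $|y_i'|<1/10$, the closed disc $B$ of radius $10r$ about the origin lies in $\Omega$, and
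$$16\lambda r\max_B|\nabla U|<1/10 .$$

Suppose that $z=y_2-y_1$ is not identically zero. Since $z(0)=z'(0)=0$, we have $z''\ne0$ on some interval. That interval contains a point $x_0$ with $z(x_0)\ne0$. One of the two curves, say the first, has non-zero curvature at $x_0$. So $p=(x_0,y_1(x_0))$ is regular, $\Lambda(p)=\lambda$, and $\partial_yU(p)\ne0$.

Choose $p'=(x_0,y')$ close to $p$ and strictly between the two graphs. Then $U(p')\ne U(p)$ and $\Lambda(p')\le2\lambda$, and the level curve at $p'$ has slope less than $1/10$ in absolute value.

Follow the complete $\Lambda(p')$-curve through $p'$ for length $8r$ in each direction. It stays in $B$, and its direction differs from that at $p'$ by less than $1/10$. It therefore contains a graph $y_3$ over $[-r,r]$. This graph lies on a different level of $U$, so it meets neither $y_1$ nor $y_2$. Hence it stays strictly between them, which is impossible at $x=0$.

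### Step 3. A continuous family of locally convex curves

Take a short $C^1$ arc $c\mapsto p(c)$ in $\operatorname{reg}(U)$ through $p_0$, with $U(p(c))=c$. Introduce a parameter $t$, ranging over an open interval $I$, by $dt=\Lambda(p(c))\,dc$. Put $\lambda(t)=\Lambda(p(c(t)))$, so that $c'(t)=1/\lambda(t)$.

Let $\gamma(\cdot,t)$ be the complete $\lambda(t)$-curve with $\gamma(0,t)=p(c(t))$ whose initial velocity is $\nabla U/|\nabla U|$ rotated by $+\pi/2$.

The maps $\gamma$ and $\gamma_s$ are continuous on $\mathbb R\times I$. To see this, let $t_j\to t$ and let $\mathcal N\subset\Omega$ be a compact neighbourhood of $\gamma([-L,L],t)$. As long as the curves $\gamma(\cdot,t_j)$ stay in $\mathcal N$, their second derivatives are bounded. By Arzelà–Ascoli they subconverge in $C^1$ to a $\lambda(t)$-curve, which is $\gamma(\cdot,t)$ by Step 2. So for large $j$ they do not reach $\partial\mathcal N$ for $|s|\le L$, and they converge in $C^1$ on $[-L,L]$.

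Write $\gamma_s=u'(\vartheta)$ with $\vartheta(s,t)$ continuous, and put $\kappa=\vartheta_s$. Then
$$\lambda(t)\,\nabla U(\gamma)=\kappa\,u(\vartheta). \tag{3}$$
So $\kappa$ is continuous, and $\kappa(0,t)>0$.

Fix $t$ and $L$. For $t'$ near $t$, the $C^1$ convergence shows that $\gamma(\cdot,t')$ contains a normal graph
$$\gamma(s,t)+d(s,t')\,u(\vartheta(s,t)),\qquad |s|\le L.$$
Here $d(\cdot,t')$ is continuous and tends uniformly to $0$ as $t'\to t$. For $t'\ne t$ it never vanishes, because $c(t')\ne c(t)$. At $s=0$ it has the sign of $t'-t$, so it has this sign for all $s$. The mean value theorem for $U$ along the normals, together with (3) and $c'=1/\lambda$, gives
$$0<\frac{t'-t}{d(s,t')}\longrightarrow\kappa(s,t)\quad\text{as }t'\to t,\text{ uniformly in }|s|\le L. \tag{4}$$
In particular $\kappa\ge0$ everywhere.

### Step 4. The support function solves (1)

Let $\vartheta_\pm(t)=\lim_{s\to\pm\infty}\vartheta(s,t)$, and consider the open set
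$$D=\{(\theta,t):\ t\in I,\ \vartheta_-(t)<\theta<\vartheta_+(t)\}.$$
For $(\theta,t)\in D$, the solutions $s$ of $\vartheta(s,t)=\theta$ form either a point or a compact interval on which $\gamma$ is straight. Hence
$$h(\theta,t)=\langle\gamma(s,t),u(\theta)\rangle,\qquad \bar\kappa(\theta,t)=\kappa(s,t)$$
do not depend on the choice of $s$. These solutions $s$ are locally bounded on $D$, and it follows that $h$ is continuous.

Where $\bar\kappa>0$, the parameter $s$ is locally a $C^1$ function of $\theta$ for fixed $t$. Differentiating twice gives
$$h_{\theta\theta}+h=1/\bar\kappa. \tag{5}$$
We claim that at every point of $D$,
$$\lim_{t'\to t}\frac{h(\theta,t')-h(\theta,t)}{t'-t}=\frac1{\bar\kappa(\theta,t)}\in(0,+\infty]. \tag{6}$$

Choose $s_1<s_2$ with $\theta-1<\vartheta(s_1,t)<\theta<\vartheta(s_2,t)<\theta+1$, and put $e(s,t')=d(s,t')\cos(\vartheta(s,t)-\theta)$. Since $\vartheta(\cdot,t')$ is non-decreasing, for $t'$ near $t$ we have
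$$h(\theta,t')=\max_{s_1\le s\le s_2}\big[\langle\gamma(s,t),u(\theta)\rangle+e(s,t')\big].$$
Let $\sigma$ and $\sigma'$ be maximizers for $t$ and $t'$ respectively. Then
$$e(\sigma,t')\le h(\theta,t')-h(\theta,t)\le e(\sigma',t').$$
As $t'\to t$, every limit point of $\sigma'$ is a maximizer for $t$, so it solves $\vartheta(s,t)=\theta$. Now (6) follows from (4).

*We show that $h$ is a smooth solution of (1) on $D$.* We use the standard comparison argument for viscosity solutions. Take a rectangle $[\theta_1,\theta_2]\times[t_1,t_2]\subset D$. Let $H$ solve the heat equation on it, with the same initial and lateral values as $e^{-t}h$.

Suppose $e^{-t}h>H$ somewhere. For small $\varepsilon>0$ the function
$$e^{-t}h-H-\frac{\varepsilon}{t_2-t}$$
has a maximum in the open rectangle. At that point the right difference quotients of $h$ in $t$ are bounded above, so $\bar\kappa>0$ by (6). By (5) and (6), $e^{-t}h$ satisfies the heat equation at that point. But maximality gives $(e^{-t}h-H)_t>0$ and $(e^{-t}h-H)_{\theta\theta}\le0$, a contradiction.

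If $e^{-t}h<H$ somewhere, consider a minimum of $e^{-t}h-H+\varepsilon/(t_2-t)$. There the left difference quotients of $h$ are bounded above, and we reach a contradiction in the same way.

Thus $e^{-t}h=H$, and $h$ is smooth. By (6), $\bar\kappa>0$ on all of $D$, and $\rho=h_t=1/\bar\kappa$ is a positive solution of (1). The map $X$ of Section 2 is $\gamma$, reparametrized by the angle $\theta$.

### Step 5. The curves turn infinitely often in both directions

Suppose $\vartheta_+(t_0)<\infty$. Rotate the plane so that $\vartheta(0,t_0)=0$. Choose $t_1>t_0$ with $\{0\}\times[t_0,t_1]\subset D$, and put
$$D_+=D\cap\big([0,\infty)\times[t_0,t_1]\big).$$
The arclength $\ell(\theta,t)=\int_0^\theta\rho(\phi,t)\,d\phi$ satisfies $\ell_t=\ell_{\theta\theta}+\ell-\rho_\theta(0,t)$. So for a large constant $C$, the function
$$w=e^{-t}(\rho+\ell)+C(t-t_0)$$
satisfies $w>0$ and $w_t>w_{\theta\theta}$ on $D_+$.

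Moreover, $w\to\infty$ along every sequence in $D_+$ that converges to a point $(\theta_*,t_*)\notin D$. Otherwise $\ell$ and $\rho$ would be bounded along a subsequence. The corresponding arclength parameters would then have a finite limit point $s_*$, with $\vartheta(s_*,t_*)=\theta_*$ and $\kappa(s_*,t_*)>0$. This would put $(\theta_*,t_*)$ in $D$.

Let $\Theta=\vartheta_+(t_0)+1$. Let $\psi$ solve the heat equation on $[0,\Theta]\times[t_0,t_1]$ with zero lateral values, and with a smooth, non-negative, non-zero initial value supported in $(\Theta-1,\Theta)$. For each $M>0$, the previous paragraph shows that $w-M\psi$ attains its minimum on $D_+\cap\{\theta\le\Theta\}$.

On this set $\psi$ vanishes where $\theta\in\{0,\Theta\}$ or $t=t_0$. So a negative minimum would have $0<\theta<\Theta$ and $t>t_0$. This is incompatible with $(w-M\psi)_t>(w-M\psi)_{\theta\theta}$.

Hence $w\ge M\psi$ for every $M$. That is absurd, since $\psi>0$ for $0<\theta<\Theta$ and $t>t_0$. Therefore $\vartheta_+\equiv+\infty$, and by reflection $\vartheta_-\equiv-\infty$.

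We conclude that $D=\mathbb R\times I$ and that $\kappa>0$ everywhere. By (3), $\nabla U(X)$ is a positive multiple of $u$.

### Step 6. The curves close up

Fix $t\in I$. If $X(\theta_1,t)=X(\theta_2,t)$ with $\theta_1\ne\theta_2$, then $u(\theta_1)=u(\theta_2)$, since both equal $\nabla U/|\nabla U|$. By Step 2, $\gamma(\cdot,t)$ is periodic. For the same reason it is simple over a minimal period. By the theorem of turning tangents, $h(\cdot,t)$ is then $2\pi$-periodic.

It remains to exclude the case that $X(\cdot,t)$ is injective. We show that one end of the curve would have finite length, contradicting completeness.

Put $h_j(t')=h(j\pi,t')$. The first coordinate of $X(j\pi,t)$ is $x_j=(-1)^jh_j(t)$. By (2), the arc $E_j=X([j\pi,(j+1)\pi],t)$ is a graph over the interval between $x_j$ and $x_{j+1}$, whose length is
$$h_j(t)+h_{j+1}(t)>0. \tag{7}$$
Reflection in the horizontal axis replaces $h(\theta,\cdot)$ by $h(2\pi-\theta,\cdot)$. So we may assume $h_2(t)\le h_0(t)$.

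**Claim.** *If $h_{j+2}(t)\le h_j(t)$, then $h_{j+3}(t')<h_{j+1}(t)$ for all $t'\ge t$ in $I$.*

After a rotation by $j\pi$ we may take $j=0$. Then $x_1<x_2\le x_0$. The graphs $E_0$ and $E_1$ have the same left endpoint, and $E_0$ lies above $E_1$ near it. By injectivity, $E_0$ lies strictly above $E_1$ over $(x_1,x_2]$. Let $G$ be the open region between them over $(x_1,x_2)$.

The arc $E_2$ starts upwards from the right endpoint of $E_1$ and moves to the left, so it enters $G$. It cannot meet $E_0\cup E_1$ again, and it cannot return to the line $x=x_2$. Hence $X(3\pi,t)\in G$.

As $t'$ increases from $t$, the first coordinate $-h_3(t')$ of $X(3\pi,t')$ decreases. This point never meets $E_0\cup E_1$, which lies on a different level of $U$. So it stays in $G$, and $-h_3(t')>x_1=-h_1(t)$. This proves the claim.

Fix $t'>t$ in $I$. By induction, $h_j(t')<h_{j-2}(t)$ for all $j\ge3$. The parabolic Harnack inequality [M], applied to the positive solution $e^{-t}\rho$ of the heat equation on $\mathbb R\times I$, gives a constant $C$ such that
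$$\rho(\theta,t)\le C\rho(\phi,t'')\qquad\text{whenever }|\theta-\phi|\le\pi\text{ and }\tfrac12(t+t')\le t''\le t'.$$
So there is $C'$, independent of $j\geq 3$, with
$$\int_{j\pi}^{(j+1)\pi}\rho(\theta,t)\,d\theta\le C'\int_t^{t'}\rho(j\pi,t'')\,dt''=C'\big(h_j(t')-h_j(t)\big)\le C'\big(h_{j-2}(t)-h_j(t)\big).$$
The sum over $j\ge 3$ telescopes, and (7) gives
$$\int_{3\pi}^\infty\rho(\theta,t)\,d\theta\le C'\big(h_1(t)+h_2(t)\big)<\infty .$$
The left side is the length of an end of the complete curve $\gamma(\cdot,t)$. This contradiction proves Proposition 6. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

*Sufficiency.* Critical points are constant level orbits. Suppose $U=f\circ\tau_K$ on $A(K,T)$ with $f'>0$. If $K$ is not a point, (2) shows that $|\nabla\tau_K|=1/\rho$ is the curvature of $\partial K_t$. So this curve, traversed with speed $\sqrt{f'(t)}$, is a level orbit. If $K$ is a point, the same holds with speed $\sqrt{tf'(t)}$.

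*Necessity.* Call a *family* any $2\pi$-periodic solution of (1) on an open time interval, with $h_t>0$, such that $\nabla U(X)$ is a positive multiple of $u$. Since $L'=L$, we can shift time so that the curve at time $t$ has length $e^t$, and we always do so.

Each curve of a family is a component of a level set of $U|_{\operatorname{reg}(U)}$. Each family sweeps out a connected open set. By Proposition 6 these sets cover $\operatorname{reg}(U)$.

If the sets swept out by two families meet, the families share a curve. They share it at the same time $t$, because the length determines $t$. Nearby curves of the first family meet the open set swept out by the second, so the families agree near $t$. By continuity they agree on the whole intersection of their time intervals, and they can be glued.

Thus the maximal families partition $\operatorname{reg}(U)$ into connected open sets. Each component $A$ of $\operatorname{reg}(U)$ is therefore swept out by a single family, defined on some interval $(a,b)$.

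If $a=-\infty$, Lemma 5 shows that $A=A(\{p\},T)$ for some $p$ and $T$, and that the level curves are the circles about $p$.

If $a>-\infty$, the convex bodies of the family decrease to a compact convex set $K$ as $t\downarrow a$, and $h(\cdot,t)\to h_K$ uniformly. Since $\int_0^{2\pi} h_K\,d\theta=e^a>0$, the set $K$ is not a point. By uniqueness for the heat equation, the curve at time $t$ is $\partial K_{t-a}$. So $A=A(K,b-a)$.

In both cases $U=f\circ\tau_K$ on $A$. The function $f$ is $C^1$ because $\tau_K$ is a smooth submersion, and $f'>0$ because $\nabla U$ points outwards. ∎

### Proof of Theorem 2

Condition 2 implies condition 1, and condition 1 implies condition 3 by Theorem 1. The last assertion follows from Theorem 1, since a flow annulus determines its core.

Assume condition 3. For each component $A(K,T)$ and each pair of rationals $0<a<b<T$, choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,a]$, $\chi'>0$ on $(a,b)$, and $\chi=1$ on $[b,\infty)$. Then $\chi\circ\tau_K$ is smooth on $\mathbb R^2$, and its gradient has compact support in $A(K,T)$.

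Enumerate these functions as $V_1,V_2,\dots$, and choose $\varepsilon_j>0$ with $\varepsilon_j\|V_j\|_{C^j}\le2^{-j}$. Then $U=\sum_j\varepsilon_jV_j$ is smooth, and $\nabla U=0$ on $Z$. On a component $A(K,T)$, the terms coming from other components are constant. Hence $U=f\circ\tau_K$ there, with $f'>0$. So the critical set of $U$ is $Z$, and $U$ is a Levi potential by Theorem 1. ∎

## 5. Proof of Theorem 3

**(a)** The hypothesis implies $\operatorname{reg}(U)\ne\emptyset$. Let $A(K,T)$ be a component of $\operatorname{reg}(U)$. Its boundary is disjoint from $\operatorname{reg}(U)$, so it contains no convex contour. Hence $K$ is a point and $T=\infty$.

**(b)** Again $\operatorname{reg}(U)\neq\emptyset$. We use the following fact repeatedly.

> **(∗)** If $p\notin Z_k$, then for a dense set of unit vectors $e$ we have $p+se\in\operatorname{reg}(U)$ for all small $s>0$.

Indeed, let $P$ be the first non-zero homogeneous Taylor term of $U-U(p)$ at $p$, of degree $m\le k$. Then $\frac d{ds}U(p+se)=mP(e)s^{m-1}+o(s^{m-1})$, and $P(e)\ne0$ for a dense set of $e$.

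Below, "component" means component of $\operatorname{reg}(U)$. The boundary of a component consists of critical points. For a component $A$ with core $K$, put $\hat A=A\cup K$. This set is open, and it is the convex hull of $A$. A connected set disjoint from $A$ either lies in $K$ or is disjoint from $\hat A$.

**Step 1.** *Let $A(K,T)$ be a component with $T<\infty$, and let $\Gamma=\partial K_T$. Then exactly one component has a core $K'$ with $K_T\subset K'$ and $\partial K'\cap\Gamma\ne\emptyset$. This core equals $K_T$.*

For uniqueness, let $A'\ne A''$ be components whose cores $K',K''$ contain $K_T$. If $A'\subset K''$, then $\hat A'\subset K''$. Otherwise $\hat A''$ is disjoint from $A'$ and meets $K'$, so $\hat A''\subset K'$. In either case one of the two cores contains $K_T$ in its interior, so its boundary misses $\Gamma$.

For existence, note that $\tau_K$ is a smooth submersion near $\Gamma$, and that $U=f\circ\tau_K$ on $A(K,T)\cup\Gamma$ with $f\in C^k(0,T]$. A point of $\Gamma$ lies in $Z_k$ exactly when all derivatives of $f$ of positive order at most $k$ vanish at $T$. So $\Gamma$ is either contained in $Z_k$ or disjoint from it. By hypothesis it is disjoint from it.

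By (∗), each $p\in\Gamma$ lies in the closure of a component $A'$ disjoint from $K_T$. There are two cases.

* If $K_T$ lies in the core $K'$ of $A'$, then $p\in\partial K'$.
* Otherwise $K_T\cap\hat A'=\emptyset$. Since $K_T$ is strictly convex, the closure of $\hat A'$ meets $\Gamma$ only at $p$.

There are countably many components, so the second case occurs for at most countably many $p$. By uniqueness, all other points of $\Gamma$ lie on the boundary of one core $K'\supset K_T$. Hence $\Gamma\subset\partial K'$, and $K'=K_T$ by convexity.

**Step 2.** *No core is a non-degenerate segment.*

Suppose, after a similarity, that $K=[-1,1]\times\{0\}$ is a core. Normalize $U$ so that $U=f\circ\tau_K$ near $K$, with $f(0)=0$.

The initial value of $\rho$ is $2\delta_{\pi/2}+2\delta_{-\pi/2}$. By the formula for the heat kernel, as $t\to0$ we have $\rho(0,t)=O(t^m)$ for every $m$, while $\rho(\pm\pi/2,t)\ge1$.

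The body $K_t$ is symmetric in both axes. So $\partial K_t$ contains the point $(h(0,t),0)=(1+O(t^m),0)$. Since $U$ is locally Lipschitz, $f(t)=O(t^m)$. Also, for small $t$, $K_t$ contains the rhombus with vertices $(\pm1,0)$ and $(0,\pm t)$.

Let $p$ be a point of $K$ other than an endpoint. The rhombus contains a disc of radius $c_pt$ about $p$, with $c_p>0$, and $0\le U\le f(t)$ on this disc. So $U(x)=O(|x-p|^m)$ for every $m$, and $p\in Z_k$. Since $Z_k$ is closed, $K\subset Z_k$. This contradicts the hypothesis.

**Step 3.** *If a core $K$ has interior points, then $K=K'_{T'}$ for some component $A(K',T')$.*

Pick $p\in\partial K\setminus Z_k$. By (∗), $p$ lies in the closure of a component $A(K',T')\subset\operatorname{int}K$. Then $T'<\infty$, $K'_{T'}\subset K$, and $p\in\partial K'_{T'}\cap\partial K$. Step 1, applied to $A(K',T')$, gives $K=K'_{T'}$.

**Step 4.** *Conclusion.*

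Start from any component $A$, with core $K^0$. Steps 2 and 3 produce components $A(K^j,T_j)$, $j\ge1$, with $(K^j)_{T_j}=K^{j-1}$. The process stops only when it reaches a core that is a point $p$. If it stops, all these annuli are round with centre $p$, and $U$ is radial on $\hat A$.

Suppose it does not stop, and put $K^\infty=\bigcap_jK^j$. Let $p\in\partial K^\infty$. There is an open half-circle of directions in which the ray from $p$ meets $K^\infty$ only at $p$. Each such ray meets the critical curves $\partial K^j$ at points that differ from $p$ and tend to $p$. By (∗), $p\in Z_k$. So $\partial K^\infty\subset Z_k$, and $K^\infty$ is a point.

By uniqueness for (1), the flows of the sets $K^j$ fit together into one solution. The perimeter of $K^j$ is $e^{-(T_1+\dots+T_j)}$ times that of $K^0$, and it tends to zero. So this solution is defined for all negative times. By Lemma 5, $U$ is again radial on $\hat A$.

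Now apply Step 1 repeatedly, starting from $A$. This gives adjacent concentric round annuli on which $U$ is radial. If they do not exhaust the plane, their outer radii increase to a finite limit $R$. Critical circles then accumulate from inside on the circle of radius $R$, so that circle lies in $Z_k$ by (∗). This is excluded. Hence $U$ is radial on $\mathbb R^2$. ∎

## 6. Proof of Theorem 4(a)

For $n\ge4$, consider $U(x',x'')=|x'|^2+2|x''|^2$ on $\mathbb R^2\times\mathbb R^{n-2}$. It has a non-degenerate critical point and is not radial. It is a Levi potential, since each of $x'$ and $x''$ can perform a uniform circular motion or rest at the origin.

Now let $n=3$, and let the origin be a non-degenerate critical point with $U(0)=0$. We define $\lambda$-curves as in Section 3. Differentiating $U\circ\gamma$ twice along a $\lambda$-curve gives
$$\lambda|\nabla U|^2=D^2U(\gamma',\gamma'). \tag{8}$$

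**The Hessian is a positive multiple of the identity.** Choose orthonormal coordinates in which it is $B=\operatorname{diag}(a_1,a_2,a_3)$ with $a_1a_2>0$. Choose $x$ with no zero coordinate, and so close to $(0,0,1)$ that $B$ is definite on $(Bx)^\perp$.

The Levi potentials $\varepsilon^{-2}U(\varepsilon\,\cdot)$ converge in $C^\infty_{\rm loc}$ to $\frac12\langle B\,\cdot,\cdot\rangle$ as $\varepsilon\to0$. For each small $\varepsilon$, take a complete $\lambda_\varepsilon$-curve of this potential through $x$. Along a subsequence the initial velocities converge to a unit vector in $(Bx)^\perp$, and by (8) $\lambda_\varepsilon\to\lambda>0$. The curves converge to a unit-speed solution of $\gamma_i''=-\lambda a_i\gamma_i$ on $\mathbb R$ with $\gamma(0)=x$.

Each $\gamma_i$ is not identically zero and has bounded derivative, so $a_i>0$. Then $(\gamma_i')^2$ is a constant plus a non-zero oscillation of frequency $2\sqrt{\lambda a_i}$. Since $\sum_i(\gamma_i')^2=1$, no eigenvalue of $B$ is simple. Hence $a_1=a_2=a_3$. Multiplying $U$ by a positive constant, we may assume that $B$ is the identity.

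**All Taylor terms are radial.** Suppose not, and let $P$ be the first non-radial homogeneous Taylor term, of degree $m\ge3$. Then
$$U=g(|x|^2/2)+P+O(|x|^{m+1}),$$
where $g$ is a polynomial with $g(0)=0$ and $g'(0)=1$. Near the origin put $W=g^{-1}\circ U$.

Level orbits of $U$ that start near the origin stay near it, since it is a strict local minimum. After a linear change of time they are level orbits of $W$. We have
$$W_\varepsilon(x):=\varepsilon^{-2}W(\varepsilon x)=\tfrac12|x|^2+\varepsilon^{m-2}R_\varepsilon(x),\qquad R_\varepsilon\to P\ \text{ in }C^\infty_{\rm loc}.$$

Fix $x$ with $|x|=1$, and let $q_\varepsilon$ be a level orbit of $W_\varepsilon$ through $x$. By (8) its speed tends to $1$. So a subsequence converges in $C^2_{\rm loc}$ to a unit-speed great circle $q$ through $x$. Newton's equation gives
$$0=(W_\varepsilon\circ q_\varepsilon)''=|\dot q_\varepsilon|^2-2W_\varepsilon(q_\varepsilon)+\varepsilon^{m-2}\Big[(R_\varepsilon\circ q_\varepsilon)''+2R_\varepsilon(q_\varepsilon)-\langle q_\varepsilon,\nabla R_\varepsilon(q_\varepsilon)\rangle\Big].$$
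The first two terms are constant in time, so the bracket is constant too.

Pass to the limit and use Euler's identity. The function $y=P\circ q$ satisfies $y''-(m-2)y=\text{const}$. Since $y$ is periodic and $m>2$, it is constant.

Thus every point of the unit sphere lies on a great circle on which $P$ is constant. Any two great circles of $S^2$ meet. So $P$ is constant on $S^2$, a contradiction.

The Taylor series of $U$ is therefore radial. By analyticity $x\times\nabla U(x)\equiv0$ on $\mathbb R^3$, so $U$ is radial. ∎

## 7. Proof of Theorem 4(b)

The condition is sufficient: each great circle of a level sphere, traversed at the right speed, is a level orbit.

Conversely, let $U$ be totally Levi. We work near a regular point, in a neighbourhood where the level hypersurfaces $\Sigma=\Sigma_c$ are connected. Put
$$N=\nabla U/|\nabla U|,\qquad \varphi=|\nabla U|^{-1/3}.$$
In this section $X,Y,V$ denote vectors tangent to $\Sigma$, and $D$ is the Euclidean derivative. Let $SX=D_XN$ and $b(X,Y)=\langle SX,Y\rangle$, so that $D_XY=\nabla^\Sigma_XY-b(X,Y)N$.

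A level orbit of speed $v$ is a geodesic of $\Sigma$, and its unit tangent $X$ satisfies $v^2b(X,X)=|\nabla U|$. Hence $b$ is positive definite, and $\varphi^3b(X,X)$ is constant along every unit-speed geodesic. Differentiate this, and polarize using the Codazzi equation:
$$\varphi\,(\nabla^\Sigma_Xb)(Y,V)+(X\varphi)\,b(Y,V)+(Y\varphi)\,b(X,V)+(V\varphi)\,b(X,Y)=0. \tag{9}$$

**The level sets are quadrics.** This is a form of the Maschke–Pick–Berwald theorem [NS]. We give a proof, because we need the normalization (10) below.

Define symmetric $n\times n$ matrices $M$ along $\Sigma$ by
$$MX=D_X(\varphi N),\qquad MN=\nabla^\Sigma\varphi+\mu N,$$
where $\mu$ is a function to be chosen. Write $M_X=D_XM$.

The quantity $\langle M_XY,V\rangle$ equals the left side of (9), so it vanishes. The first defining equation gives $M_XY=M_YX$. Hence $M_XY=\beta(X,Y)N$ for a symmetric form $\beta$. Adding a function $\nu$ to $\mu$ adds $\nu b$ to $\beta$.

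Use vector fields whose covariant derivatives vanish at the point considered. Differentiating $\langle M_XY,Y\rangle=0$ along $V$ gives
$$\langle(D_VD_XM)Y,Y\rangle=2\,b(V,Y)\,\beta(X,Y).$$
The left side is symmetric in $X$ and $V$. So $\beta(\cdot,Y)$ is proportional to $b(\cdot,Y)$ for every $Y$, and hence $\beta$ is a multiple of $b$. We choose $\mu$ so that $\beta=0$.

Then $M_X=\eta(X)\,N\otimes N$ for a one-form $\eta$. The tangential part of $(D_VD_XM)N$ is $\eta(X)SV$, and it is symmetric in $X$ and $V$. Since $S$ is invertible and $\dim\Sigma\ge2$, we get $\eta=0$.

So $M$ is constant on $\Sigma$, and $\varphi N=Mx+a$ for a constant vector $a$. It follows that there is a polynomial $Q_c(x)=\frac12\langle Mx,x\rangle+\langle a,x\rangle+\text{const}$ with
$$Q_c=0,\qquad \nabla Q_c=\varphi N\qquad\text{on }\Sigma_c. \tag{10}$$
By construction its coefficients depend smoothly on $c$.

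**The quadrics are spheres.** Let a dot denote $\partial_c$. Differentiating $Q_{U(x)}(x)=0$ and using (10), we get
$$|\nabla Q|^4+\dot Q=0\quad\text{on }\Sigma. \tag{11}$$
Since $b$ is definite, $Q$ is irreducible, and $\Sigma$ is Zariski dense in $\{Q=0\}$. So $Q$ divides every polynomial that vanishes on $\Sigma$.

Comparing quartic terms in (11), we see that $\langle Mx,x\rangle$ divides $|Mx|^4$. The matrix $M$ has rank at least $n-1\ge2$, because $\langle MX,X\rangle=\varphi\, b(X,X)$. So the semidefinite form $|Mx|^2$ is irreducible over $\mathbb R$. Therefore $M^2=\sigma M$ for some $\sigma>0$. Thus $M/\sigma$ is an orthogonal projection of rank $n-1$ or $n$. This rank equals $(\operatorname{tr}M)^2/\operatorname{tr}M^2$, so by continuity it does not depend on $c$.

Suppose the rank is $n-1$, and let $\omega=\omega(c)$ be a unit vector spanning $\ker M$. Differentiating $M\omega=0$ gives $\langle\dot M\omega,\omega\rangle=0$. The number $\alpha=\langle a,\omega\rangle$ is non-zero, since otherwise $\omega$ would be tangent to $\Sigma$ with $b(\omega,\omega)=0$. A direct computation gives
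$$|\nabla Q|^2=2\sigma Q-2\sigma\alpha\langle x,\omega\rangle+C_0$$
for a constant $C_0$. By (11), the quadratic polynomial $(C_0-2\sigma\alpha\langle x,\omega\rangle)^2+\dot Q$ vanishes on $\Sigma$, so it is a constant multiple of $Q$. But its quadratic part takes the value $4\sigma^2\alpha^2\ne0$ at $\omega$, where the quadratic part of $Q$ vanishes. This is a contradiction.

Hence $M$ is $\sigma$ times the identity. So $\Sigma_c$ is part of a sphere $|x-p(c)|=r(c)$ with outer normal $N$, and $|\nabla U|=|\nabla Q|^{-3}$ is constant on it.

**The spheres are concentric.** Differentiating $|x-p(U(x))|=r(U(x))$ along $N$ gives $\langle N,\dot p\rangle+\dot r=1/|\nabla U|$. So $\langle N,\dot p\rangle$ is constant on $\Sigma_c$, which forces $\dot p=0$.

The centre $p$ is therefore constant on each component $A$ of $\operatorname{reg}(U)$. Intersect $A$ with a sphere about $p$. Each connected component of this intersection is open in the sphere. It is also closed, because $|\nabla U|$ is a positive constant on it. So $A$ is a union of whole spheres about $p$. Hence it is a shell, on which $U$ is an increasing function of $|x-p|$. ∎
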